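\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tLambda}{\widetilde{\Lambda}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\lvis}{l_{\mathrm{vis}}}
\newcommand{\linf}{l_{\min,[\infty]}}

\title{The gap of a Lagrangian cobordism:\\ bounds without isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entov and Polterovich bounded the gap of a pair of disjoint exact Lagrangian cobordisms, assuming that the pair is isotopic to a trivial one and is cylindrical in a given layer. We show that for 1-jets of functions their bound is a special case of a sharp area inequality which needs neither assumption. The same inequality holds for any closed Legendrian submanifold and its Reeb push-off in a Liouville fillable contact manifold. For a large class of Legendrian links in contactizations, we remove the isotopy assumption by means of finite representations of the Chekanov--Eliashberg algebra.
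\end{abstract}

\tableofcontents

\section{Introduction and a sample application}

This paper is about pairs of disjoint exact Lagrangian cobordisms and about a number, the gap, which Entov and Polterovich \cite{EP} attach to such a pair.

Let $\Sigma$ be a connected manifold of dimension $2n+1\geq 3$ with a contact form $\lambda$ whose Reeb flow $\phi^t$ is complete, and let $0<s_-<s_+$. A \emph{Lagrangian cobordism from $\Lambda^-$ to $\Lambda^+$} is a compact Lagrangian submanifold $L$ of $(\Sigma\times[s_-,s_+],d(s\lambda))$ which, near $\Sigma\times\{s_\pm\}$, is the cylinder over a closed Legendrian submanifold $\Lambda^\pm$. As in \cite{EP}, every component of $L$ has to reach both ends. The cobordism is \emph{exact} if $s\lambda|_L$ has a primitive equal to $0$ near the negative end and to a constant $A_L$ near the positive end. An ordered union $L=L_0\sqcup L_1$ of two disjoint exact cobordisms is \emph{two-part-exact}. Its ends $\Lambda^\pm=\Lambda_0^\pm\sqcup\Lambda_1^\pm$ are \emph{two-part Legendrian submanifolds}, and its \emph{gap} is
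\[
G_L:=A_{L_1}-A_{L_0}.
\]

We first recall \cite[Theorem 1.1]{EP}. Take a closed connected manifold $Q$ and $\Sigma=J^1Q$, $\lambda=dz-p\,dq$. For a positive Morse function $F$ on $Q$ write
\[
\Lambda_F:=j^10\sqcup j^1F,\qquad a:=\min F .
\]
Fix $\kappa>0$ and $s_-<s_0<s_1<s_+$, and suppose that

\begin{itemize}
\item[(I)] $L$ is joined to the trivial cobordism $\Lambda_F\times[s_-,s_+]$ by an isotopy of two-part-exact cobordisms that is fixed near the boundary;
\item[(C)] near $\Sigma\times[s_0,s_1]$, $L$ is the cylinder over $\Lambda_{F+\kappa}$.
\end{itemize}
The theorem asserts that
\begin{equation}\label{eq-EP}
G_L<(s_+-s_-)a-(s_1-s_0)(a+\kappa).
\end{equation}

The right-hand side is optimal, so any improvement has to come from the hypotheses. The proof in \cite{EP} rests on (I), which is hard to verify. Even for a single part, asking whether it holds is a relative form of the nearby Lagrangian problem, whose closed form was recently announced to have a negative answer \cite{OAI}.

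We will remove (I) altogether and replace (C) by a measurement that makes sense for every $L$. Put $L_i(s):=\{x\in\Sigma\mid (x,s)\in L_i\}$ and
\[
d_L(s):=\inf\{t>0\mid \phi^t(L_0(s))\cap L_1(s)\neq\emptyset\},\qquad
\Area(L):=\int_{s_-}^{s_+}d_L(s)\,ds .
\]
The function $d_L$ takes values in $(0,+\infty]$ and is lower semicontinuous (Section~\ref{sec-shears}), so $\Area(L)>0$.

Homology is taken with coefficients in $\F$ unless we say otherwise. For $1\leq j\leq b:=\dim H_*(Q)$, let $c_j(F)$ be the least $t$ for which the map $H_*(\{F\leq t\})\to H_*(Q)$ has rank at least $j$. Thus $c_1(F)=\min F$ and $c_b(F)=\max F$.

\begin{thm}\label{thm-jets}
Let $F_-,F_+$ be positive Morse functions on $Q$, and set
\[
B:=\min_{1\leq j\leq b}\big(s_+c_j(F_+)-s_-c_j(F_-)\big).
\]

\noindent A. Every two-part-exact cobordism $L\subset J^1Q\times[s_-,s_+]$ from $\Lambda_{F_-}$ to $\Lambda_{F_+}$ satisfies
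\[
G_L+\Area(L)\leq B .
\]

\noindent B. If $F_-=F_+$, or if $Q=S^n$, then the set of gaps of these cobordisms is exactly $(-\infty,B)$.
\end{thm}

The proof is in Section~\ref{sec-jets}. For $F_\pm=F$ we have $B=(s_+-s_-)a$. Since $d_L$ is positive everywhere, we obtain the following.

\begin{cor}\label{cor-EP}
Inequality \eqref{eq-EP} holds for every two-part-exact cobordism $L$ from $\Lambda_F$ to itself such that $d_L\geq a+\kappa$ on $[s_0,s_1]$. In particular, it holds under {\rm (C)} alone.
\end{cor}

When the second part is a Reeb push-off of the first, the zero section can be replaced by any Legendrian submanifold, and the jet space by a much more general contact manifold.

\begin{thm}\label{thm-pushoff}
Let $(\Sigma,\lambda)$ be a closed Liouville fillable contact manifold with any contact form, or the contactization of a Liouville manifold. Let $a_\pm>0$, and let $\Gamma^\pm\subset\Sigma$ be closed Legendrian submanifolds such that $\Gamma^\pm$ has no Reeb chords of length $\leq a_\pm$. Then every two-part-exact cobordism $L$ from $\Gamma^-\sqcup\phi^{a_-}(\Gamma^-)$ to $\Gamma^+\sqcup\phi^{a_+}(\Gamma^+)$ satisfies
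\[
G_L+\Area(L)\leq s_+a_+-s_-a_- .
\]
\end{thm}

Here $\Gamma^\pm$ may be loose, and the Reeb flow may have closed orbits. The proof is in Section~\ref{sec-closed}. Example~\ref{exam-sharp} gives cases of equality in both theorems.

\begin{exam}
The term ``area'' comes from the toy case $\Sigma=\R$, $\lambda=dz$; cf.\ \cite[Example 1.2]{EP}. Let $L_i$ be the graph $z=z_i(s)$, where $z_0<z_1$. Then $d_L=z_1-z_0$, so $\Area(L)$ is the area between the two curves. Since $A_{L_i}=\int sz_i'(s)\,ds$, integration by parts gives
\[
G_L+\Area(L)=s_+d_L(s_+)-s_-d_L(s_-).
\]
\end{exam}

In \cite{EP}, inequality \eqref{eq-EP} is deduced from a bound for general two-part Legendrian submanifolds. Theorem~\ref{thm-main} below removes the isotopy hypothesis from that bound too, under a condition on the ends alone. Earlier work is discussed in Remark~\ref{rem-earlier}.

The two theorems above have different proofs. For Theorem~\ref{thm-pushoff}, we show that a cobordism with too large a gap can be completed to a closed exact Lagrangian submanifold, which Gromov's theorem forbids. For Theorems~\ref{thm-jets} and \ref{thm-main}, we need to know that the map induced by $L$ on Legendrian contact homology does not kill certain classes. In \cite{EP} this is supplied by the isotopy. We derive it from an exact sequence of Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG}, which implies that a cobordism acts injectively on homotopy classes of representations. If the two ends coincide and the target algebra is finite, this action is a permutation. The last step is modelled on Malcev's proof that finitely generated residually finite groups are Hopfian \cite{Malcev}.

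\section{Preliminaries}

\subsection{Shears}\label{sec-shears}

Let $L$ be a two-part-exact cobordism. Consider the set of pairs $(s,t)$ with $t\geq0$ and $\phi^t(L_0(s))\cap L_1(s)\neq\emptyset$. It is closed because $L$ is compact, and it avoids $t=0$ because the parts are disjoint. Hence $d_L$ is positive and lower semicontinuous.

For a smooth function $g$ with compact support in $(s_-,s_+)$, define the \emph{shear}
\[
\Psi_g(x,s):=(\phi^{g(s)}(x),s),
\]
and put $L^g:=L_0\cup\Psi_g(L_1)$. This union is disjoint if, for instance, $-d_L<g\leq 0$.

\begin{lem}\label{lem-shear}
A. If $\Psi_g(L_1)\cap L_0=\emptyset$, then $L^g$ is a two-part-exact cobordism with the same ends as $L$, and $G_{L^g}=G_L-\int g\,ds$.

\smallskip
\noindent B. If all two-part-exact cobordisms in $\Sigma\times[s_-,s_+]$ with the same ends as $L$ have gap at most $B$, then $G_L+\Area(L)\leq B$.
\end{lem}

\begin{proof}
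Part A follows from
\[
\Psi_g^*(s\lambda)=s\lambda+sg'(s)\,ds=s\lambda+d\Big(sg(s)-\int_{s_-}^s g\Big).
\]
For part B, write $d_L$ on $(s_-,s_+)$ as an increasing limit of smooth compactly supported functions $u_k$ with $0\leq u_k<d_L$. This is possible because $d_L$ is positive and lower semicontinuous. Part A with $g=-u_k$ gives $G_L+\int u_k\leq B$. Now let $k\to\infty$.
\end{proof}

\subsection{Contactizations and the Chekanov--Eliashberg algebra}

Let $(P^{2n},\vartheta)$ be a Liouville manifold, that is, the completion of a Liouville domain. Its contactization is $\Sigma=P\times\R$ with $\lambda=dz+\vartheta$. A closed Legendrian submanifold $\Lambda\subset\Sigma$ is \emph{non-degenerate} if its projection to $P$ has only transverse double points. It then has finitely many Reeb chords.

The Chekanov--Eliashberg algebra $(\cA(\Lambda),\partial)$ is the free unital $\F$-algebra on these chords, with the differential that counts holomorphic disks \cite{EES,CDGG}. We take almost complex structures in the admissible class of \cite{CDGG}, and we fix regular cylindrical ones for the Legendrian submanifolds under consideration. The \emph{action} $|w|$ of a word $w$ is the total length of its letters. For $\alpha\in\cA(\Lambda)$, we write $|\alpha|$ for the largest action of a word in $\alpha$, with $|0|:=-\infty$.

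Let $\Lambda=\Lambda_0\sqcup\Lambda_1$. A chord from $\Lambda_i$ to $\Lambda_j$ is an \emph{$ij$-chord}. It is \emph{pure} if $i=j$ and \emph{mixed} otherwise. A word is \emph{$ij$-composable} if its letters form a chain from $\Lambda_i$ to $\Lambda_j$, in which each chord starts on the part where the previous one ends. The $01$-composable words span a subcomplex $\cA_{01}(\Lambda)$, filtered by the action.

The homology of this filtered complex is the persistence module studied in \cite{EP}. We use two numbers defined there:

\begin{itemize}
\item $\linf(\Lambda)$ is the smallest left end of an infinite bar. Equivalently, it is the least action of a cycle that is non-zero in the homology of $\cA_{01}(\Lambda)$.
\item $l_{\min,[c]}(\Lambda)$, for $c>1$, is the smallest left end of a bar $(x,y]$ with $y/x>c$.
\end{itemize}

\subsection{Finite representations and visible cycles}

A \emph{finite representation} of $\cA(\Lambda)$ is a unital homomorphism $\rho:\cA(\Lambda)\to R$ with $\rho\circ\partial=0$, where $R\neq0$ is a finite unital $\F$-algebra, for example a matrix algebra.

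Let $\Lambda=\Lambda_0\sqcup\Lambda_1$ be non-degenerate, with connected parts. We work in one of two settings.

\begin{itemize}
\item[(G)] \emph{The graded setting.} Here $2c_1(P)=0$, a trivialization of the square of the canonical bundle is fixed, and the Maslov class of $\Lambda$ vanishes. Maslov potentials on the two parts give a $\Z$-grading of $\cA(\Lambda)$. Changing the potentials keeps the degrees of the pure chords, and shifts those of the $01$- and $10$-chords by opposite integers. A finite representation is \emph{allowed} if, for some choice of potentials, it vanishes on all chords of non-zero degree.

\item[(S)] \emph{The spherical setting.} Here both parts are $\F$-homology spheres, and all finite representations are \emph{allowed}. For $n=1$ this covers every two-component link.
\end{itemize}

\begin{defin}
A cycle $\alpha\in\cA_{01}(\Lambda)$ is \emph{visible} if $\rho(\alpha)\neq0$ for some allowed representation $\rho$. We denote by $\lvis(\Lambda)$ the least action of a visible cycle, and set it to $+\infty$ if there is none.
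\end{defin}

The least action exists because only finitely many words have action below a given number. A visible cycle is not a boundary, so
\begin{equation}\label{eq-compare}
l_{\min,[c]}(\Lambda)\leq\linf(\Lambda)\leq\lvis(\Lambda).
\end{equation}

\section{Main results and applications}

\subsection{The gap of a cobordism with equal ends}

In this subsection and the next, $\Sigma$ is the contactization of a Liouville manifold $P$.

\begin{thm}\label{thm-main}
Let $\Lambda$ be as in {\rm (G)} or {\rm (S)}, with $\lvis(\Lambda)<+\infty$. Let $L\subset\Sigma\times[s_-,s_+]$ be any two-part-exact cobordism from $\Lambda$ to itself.

\smallskip
\noindent A. We have $G_L+\Area(L)\leq(s_+-s_-)\,\lvis(\Lambda)$.

\smallskip
\noindent B. Let $s_-<s_0<s_1<s_+$. Suppose that near $\Sigma\times[s_0,s_1]$ the cobordism $L$ is the cylinder over a non-degenerate $\tLambda$ with connected parts. In setting {\rm (S)}, suppose that these parts are $\F$-homology spheres. Then $\tLambda$ belongs to the same setting as $\Lambda$, and
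\[
G_L<(s_+-s_-)\,\lvis(\Lambda)-(s_1-s_0)\,\lvis(\tLambda).
\]
\end{thm}

Nothing is assumed about the isotopy class, the topology or the Maslov class of $L$. The proof is in Section~\ref{sec-recurrence}. Together with \eqref{eq-compare}, the theorem gives the following.

\begin{cor}\label{cor-main}
In the situation of Theorem~\ref{thm-main}B, assume that $\lvis(\Lambda)=\linf(\Lambda)$. Then
\[
G_L<(s_+-s_-)\,\linf(\Lambda)-(s_1-s_0)\,\linf(\tLambda).
\]
In particular, the first inequality of \cite[Corollary 3.7]{EP}, which has $l_{\min,[s_1/s_0]}(\tLambda)$ in the last term, holds without the isotopy hypothesis.
\end{cor}

\begin{exam}\label{exam-visible}
Suppose that each $\cA(\Lambda_i)$ has an augmentation $\varepsilon_i$ to $\F$, graded in setting (G). Send the $10$-chords to zero and the pure chords to their values under $\varepsilon_0,\varepsilon_1$. This maps $\cA_{01}(\Lambda)$ onto the bilinearized complex spanned by the $01$-chords.

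A cycle $\alpha$ whose image is not a boundary is visible. Indeed, choose a cocycle $u$ of the bilinearized complex, homogeneous in setting (G), that does not vanish on the image of $\alpha$. Define $\rho$ to be $\varepsilon_i$ on the pure chords, $u$ on the $01$-chords and $0$ on the $10$-chords. Then $\rho$ kills every word containing a $10$-chord. So the equation $\rho\partial=0$ reduces to the equations for $\varepsilon_0$, $\varepsilon_1$ and $u$, and $\rho(\alpha)\neq0$.

In particular, $\lvis(\Lambda)=\linf(\Lambda)$ in each of the following cases:
\begin{itemize}
\item all chords of $\Lambda$ are $01$-chords;
\item a shortest $01$-chord, which is always a cycle for action reasons, is non-zero in the homology of one of the bilinearized complexes.
\end{itemize}
\end{exam}

\begin{exam}
Let $\Lambda\subset\R^3$ be a Hopf link of two standard unknots with exactly one $01$-chord $m$ and one $10$-chord $m'$. By Example~\ref{exam-visible}, $\lvis(\Lambda)=|m|$. Apply Theorem~\ref{thm-main}A to both orderings of the parts. It shows that the gap of any two-part-exact cobordism from $\Lambda$ to itself lies in the open interval
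\[
\big(-(s_+-s_-)|m'|,\ (s_+-s_-)|m|\big).
\]
Shears of the trivial cobordism with $-|m|<g<|m'|$ realize every point of this interval.
\end{exam}

\subsection{Finite bars}

The second inequality of \cite[Corollary 3.7]{EP} uses finite bars. It is proved for gap-raising isotopies, meaning those along which the gap never falls below its initial value. That hypothesis cannot be removed.

\begin{prop}\label{prop-finite}
Suppose that $\Lambda$ has no $10$-chords, and that a compactly supported Hamiltonian isotopy of $P$ moves the projection of $\Lambda_1$ off the projection of $\Lambda_0$. Then every real number is the gap of a two-part-exact cobordism that is isotopic to $\Lambda\times[s_-,s_+]$ through two-part-exact cobordisms, with the isotopy fixed near the boundary.
\end{prop}

\begin{proof}
Let $H_\tau$, $\tau\in[0,1]$, generate the isotopy of $P$. Choose a function $\chi$ with compact support in $(s_-,s_+)$ that equals $1$ on an open interval $U$. The flow $\psi_\tau$ of the Hamiltonian $s\chi(s)H_\tau$ preserves $s$. On the level $s$ it covers the flow of $\chi(s)H_\tau$ on $P$.

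Let $L_i=\Lambda_i\times[s_-,s_+]$. Choose $g\geq0$, equal on the support of $\chi$ to a constant so large that there $\Psi_g\psi_\tau(L_1)$ lies above $L_0$ in the $z$-direction for all $\tau$. Move $L_1$ first by $\Psi_{\tau g}$ and then by $\Psi_g\psi_\tau$. It stays disjoint from $L_0$, by the choice of $g$ and the absence of $10$-chords.

After this, the slices of the two parts over $U$ have disjoint projections to $P$. Hence every shear supported in $U$ keeps the parts disjoint. By Lemma~\ref{lem-shear}A, these shears produce all real gaps.
\end{proof}

The proposition applies to the link with a single finite bar $(x,y]$ constructed in \cite[Remark 3.8]{EP}. For $s_+/s_-<y/x$, the result of \cite{EP} bounds the gap along gap-raising isotopies of the trivial cobordism over this link. Along general isotopies the gap is unbounded.

\subsection{An application to Hamiltonian dynamics}

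Let $L$ be as in Theorem~\ref{thm-jets}A, Theorem~\ref{thm-pushoff} or Theorem~\ref{thm-main}A, and let $B$ be the right-hand side of the corresponding inequality. Our sign convention is $\iota_{X_H}d(s\lambda)=-dH$.

\begin{cor}\label{cor-dyn}
Let $H$ be a possibly time-dependent Hamiltonian on $\Sigma\times[s_-,s_+]$ with complete flow $\psi_t$. Suppose that $H=0$ near $\Sigma\times\{s_-\}$ and that $H$ equals a constant $\Delta>0$ near $\Sigma\times\{s_+\}$. Then
\[
\psi_t(L_0)\cap L_1\neq\emptyset\qquad\text{for every } t\geq (B-G_L)/\Delta .
\]
\end{cor}

\begin{proof}
By Cartan's formula, $\psi_t^*(s\lambda)-s\lambda$ has a primitive equal to $0$ near the negative boundary and to $-t\Delta$ near the positive one. If $\psi_t(L_0)$ misses $L_1$, then $\psi_t(L_0)\sqcup L_1$ is a two-part-exact cobordism with the same ends as $L$ and with gap $G_L+t\Delta$. Hence $G_L+t\Delta<B$.
\end{proof}

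A bound that requires an isotopy of disjoint cobordisms controls only the first time at which $\psi_t(L_0)$ meets $L_1$. Corollary~\ref{cor-dyn} gives a trajectory from $L_0$ to $L_1$ of \emph{every} sufficiently large duration.

The dynamical results of \cite[Section 3.3]{EP} concern more general Hamiltonians. They assume that a number $\mathit{def}(L_0,L_1,s\lambda)$ is finite. This is the supremum of the increase of the gap over gap-raising isotopies in which the 1-form may also vary.

The forms permitted there are of the type $\psi^*(s\lambda)+dk$, where $\psi$ is a diffeomorphism equal to the identity near the boundary and $k$ is locally constant near the boundary. Applying $\psi$ returns us to the form $s\lambda$ without changing the gap. Therefore $\mathit{def}(L_0,L_1,s\lambda)\leq B-G_L<+\infty$ for all the cobordisms above.

\subsection{Additional comments}

\begin{rem}
Theorem~\ref{thm-main} does not remove the isotopy hypothesis from the first inequality of \cite[Corollary 3.7]{EP} in every case. We do not know whether $\lvis(\Lambda)$ can always be replaced by $\linf(\Lambda)$, since our argument says nothing about classes on which all allowed representations vanish. We also need (G) or (S), and we take $P$ to be a Liouville manifold, whereas \cite{EP} only asks for finite geometry at infinity. None of these restrictions affects Corollary~\ref{cor-EP}.
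\end{rem}

\begin{rem}\label{rem-earlier}
Apart from \cite{EP}, the closest earlier results are the following.

\medskip
\noindent 1. Sabloff and Traynor \cite{ST} used the action filtration on linearized contact homology to bound the length of an exact cobordism. Li \cite{Li} obtained such bounds by microlocal sheaf theory. These works concern a single exact cobordism, for which there is no gap.

\medskip
\noindent 2. Datta and Sabloff \cite{DS} develop a filtered Floer theory for pairs of Lagrangian cobordisms in $P\times\mathbb{C}$ whose ends have embedded projections to $P$. They use it, with no isotopy hypothesis, to prove inequalities between areas at the ends. It may offer another route to Theorem~\ref{thm-jets}A. In Theorems~\ref{thm-pushoff} and \ref{thm-main} the parts may have Reeb chords.

\medskip
\noindent 3. The Floer theory that we use comes from \cite{CDGG}. The isomorphism in Section~\ref{sec-jets} can also be read from the acyclicity of the Cthulhu complex proved there. Injectivity of the cobordism map on classes of augmentations was proved by Pan \cite{Pan} for knots in $\R^3$ and in \cite{CLLMPT} for links; its sheaf counterpart is in \cite{Li}. For the relation between homotopy of augmentations and bilinearized homology, see \cite{BC,BG}. Restricting the topology of a cobordism by stacking copies of it is an idea from \cite{DRG}.

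\medskip
\noindent 4. Sweeping a Legendrian submanifold along a planar curve, as in Section~\ref{sec-closed}, is Mohnke's construction \cite{Mohnke}. Entov and Polterovich \cite{EP17} combined it with the absence of closed exact Lagrangian submanifolds to study Lagrangian tetragons, which correspond to the trivial cobordism in Theorem~\ref{thm-pushoff}.
\end{rem}

\section{Closed exact Lagrangian submanifolds}\label{sec-closed}

We use the following theorem of Gromov \cite[2.3.B]{Gromov}: a closed exact Lagrangian submanifold of a Liouville manifold cannot be displaced from itself by a compactly supported Hamiltonian isotopy. It has a well-known consequence.

\begin{lem}\label{lem-gromov}
For $\Sigma$ as in Theorem~\ref{thm-pushoff}, the symplectization $(\Sigma\times(0,+\infty),s\lambda)$ contains no closed exact Lagrangian submanifold.
\end{lem}

\begin{proof}
Suppose that $Y$ is one. If $\Sigma$ is Liouville fillable, the symplectization embeds in the completed filling so that the Liouville form restricts to $s\lambda$. The images of $Y$ under $(x,s)\mapsto(x,e^\tau s)$ form an isotopy of closed exact Lagrangian submanifolds. Such an isotopy is induced by a compactly supported Hamiltonian isotopy. For large $\tau$ it displaces $Y$, a contradiction.

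If $\Sigma=P\times\R$, let $Z^\tau$ be the Liouville flow of $P$. The map $(x,z,s)\mapsto(Z^{\log s}(x),z,s)$ embeds the symplectization in $P\times\R^2$ and pulls $\vartheta+s\,dz$ back to $s\lambda$. Every compact subset of $P\times\R^2$ is displaceable, again a contradiction.
\end{proof}

The next proof uses only the conclusion of this lemma. That conclusion can fail for overtwisted contact manifolds; see for example \cite{DR}.

\begin{proof}[Proof of Theorem~\ref{thm-pushoff}]
By Lemma~\ref{lem-shear}B, it is enough to show that $G_L\leq s_+a_+-s_-a_-$ for every $L$.

By the assumption on chords, the maps
\[
\Gamma^\pm\times[0,a_\pm]\times(0,+\infty)\to\Sigma\times(0,+\infty),\qquad (x,t,s)\mapsto(\phi^t(x),s),
\]
are embeddings. They pull $s\lambda$ back to $s\,dt$.

Choose embedded arcs
\[
\gamma_-\subset[0,a_-]\times(0,s_-],\qquad \gamma_+\subset[0,a_+]\times[s_+,+\infty).
\]
We require that $\gamma_\pm$ runs from $(0,s_\pm)$ to $(a_\pm,s_\pm)$, is parallel to the $s$-axis near its endpoints, and meets $\{s=s_\pm\}$ only at its endpoints. Put $I_\pm:=\int_{\gamma_\pm}s\,dt$. As the arcs vary, $I_-$ takes all values in $(0,s_-a_-)$ and $I_+$ takes all values in $(s_+a_+,+\infty)$.

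Let $C_\pm$ be the image of $\Gamma^\pm\times\gamma_\pm$. Then
\[
Y:=C_-\cup L_0\cup L_1\cup C_+
\]
is a smooth closed embedded Lagrangian submanifold. Let $f_i$ be the primitive of $s\lambda$ on $L_i$ that vanishes near the negative end. Take the following primitives of $s\lambda$ on the four pieces, with integrals along the arcs starting at their initial points:
\[
\int s\,dt\ \text{ on } C_-,\qquad f_0\ \text{ on } L_0,\qquad f_1+I_-\ \text{ on } L_1,\qquad A_{L_0}+\int s\,dt\ \text{ on } C_+ .
\]
They agree at both ends of $L_0$ and at the negative end of $L_1$. At the positive end of $L_1$ they agree exactly when $A_{L_1}+I_-=A_{L_0}+I_+$, that is, when $G_L=I_+-I_-$.

If $G_L>s_+a_+-s_-a_-$, the arcs can be chosen to satisfy this equation. Then $Y$ is exact, contrary to Lemma~\ref{lem-gromov}.
\end{proof}

\section{Legendrian contact homology}

In this section $\Sigma=P\times\R$, and all Legendrian ends are non-degenerate.

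\subsection{Cobordism maps}

Let $\rho,\rho':\cA(\Lambda)\to R$ be finite representations. A \emph{$(\rho,\rho')$-derivation} is a linear map $D:\cA(\Lambda)\to R$ such that
\[
D(xy)=D(x)\rho'(y)+\rho(x)D(y).
\]
It is determined by its values on the chords, and these are arbitrary. The derivations form a complex with differential $D\mapsto D\circ\partial$. Its cohomology is the bilinearized contact cohomology $LCH^*_{\rho,\rho'}(\Lambda)$. In the graded case, a derivation has degree $k$ if it vanishes on all chords of degree different from $k$.

The difference $\rho-\rho'$ is a closed derivation, of degree $0$ in the graded case. We call $\rho$ and $\rho'$ \emph{homotopic} if it is a coboundary. Homotopic representations agree on every cycle.

An exact cobordism $W$ from $\Lambda^-$ to $\Lambda^+$ is completed by cylindrical ends. With a generic almost complex structure, it then defines a morphism of differential algebras $\Phi:\cA(\Lambda^+)\to\cA(\Lambda^-)$, which counts rigid holomorphic disks with one positive puncture \cite{EHK,CDGG}. This morphism preserves degrees if $W$ carries a Maslov potential. Composition with $\Phi$ defines a map $\Phi^*$ of derivation complexes.

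\begin{thm}[{\cite[Theorem 1.1 and Section 1.1.1]{CDGG}}]\label{thm-CDGG}
Let $W$ be an exact, possibly disconnected, cobordism from $\Lambda^-$ to $\Lambda^+$. For finite representations $\rho,\rho':\cA(\Lambda^-)\to R$ there is an exact triangle
\[
H_*(W,\Lambda^-;R)\longrightarrow LCH^*_{\rho,\rho'}(\Lambda^-)\xrightarrow{\ \Phi^*\ }LCH^*_{\rho\Phi,\rho'\Phi}(\Lambda^+)\longrightarrow H_*(W,\Lambda^-;R).
\]
If $W$ carries a Maslov potential and $\rho,\rho'$ vanish on the chords of non-zero degree, then the triangle is a long exact sequence in which the first map sends $H_{n+1-k}$ to $LCH^k$.
\end{thm}

The ring $R$ need not be commutative in \cite{CDGG}. For Theorem~\ref{thm-jets} we only need $R=\F$.

A two-part-exact cobordism with non-zero gap is not exact, so Theorem~\ref{thm-CDGG} does not apply to it as stated. We therefore cancel the gap above the level $s_+$, in a way that does not weaken the action estimate.

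\begin{prop}\label{prop-map}
Let $L\subset\Sigma\times[s_-,s_+]$ be a two-part-exact cobordism from $\Lambda^-$ to $\Lambda^+$. There is a morphism of differential algebras $\Phi_L:\cA(\Lambda^+)\to\cA(\Lambda^-)$, which preserves degrees for every Maslov potential on $L$, with the following properties.

\smallskip
\noindent A. It maps $\cA_{01}(\Lambda^+)$ to $\cA_{01}(\Lambda^-)$, and for $\alpha\in\cA_{01}(\Lambda^+)$,
\[
s_-|\Phi_L(\alpha)|\leq s_+|\alpha|-G_L .
\]

\noindent B. The conclusion of Theorem~\ref{thm-CDGG} holds for $L$ and $\Phi_L$.

\smallskip
\noindent C. Let $\rho,\rho':\cA(\Lambda^-)\to R$ be finite representations. Assume either that $H_*(L,\Lambda^-)=0$, or that $L$ has a Maslov potential for which both $\rho$ and $\rho'$ vanish on the chords of non-zero degree. If $\rho\Phi_L$ and $\rho'\Phi_L$ are homotopic, then so are $\rho$ and $\rho'$.
\end{prop}

\begin{proof}
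Extend $L$ by cylinders. Choose $\epsilon>0$ such that $\phi^t(\Lambda_1^+)\cap\Lambda_0^+=\emptyset$ for $|t|\leq\epsilon$. For large $S$ there is a function $g$ with compact support in $(s_+,S)$ such that $|g|\leq\epsilon$ and $\int g=G_L$. By Lemma~\ref{lem-shear}A, the cobordism $W:=L^g\subset\Sigma\times[s_-,S]$ has zero gap, so it is exact. It is $L$ with a collar attached.

Let $J_0$ be a compatible almost complex structure that equals the chosen cylindrical ones on $\{s\leq s_-\}$ and on $\{s\geq s_+\}$. Let $J$ be a generic, uniformly small perturbation of $J_0$ supported in $\Sigma\times[s_-,S]$. Define $\Phi_L$ as the morphism given by $W$ and $J$. Part B is then Theorem~\ref{thm-CDGG} for $W$.

For part C, note that $H_{n+1}(L,\Lambda^-;R)=0$, because every component of $L$ has a non-empty positive end. So, by part B, the map $\Phi_L^*$ is injective in the first case and injective in degree $0$ in the second. It sends the class of $\rho-\rho'$ to the class of $\rho\Phi_L-\rho'\Phi_L$, which proves C.

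Part A is a Stokes computation, as in \cite[Proposition 4.1]{EP}. Let $u$ be a $J$-holomorphic disk with boundary on the completion of $W$, with a positive puncture at an $ij$-chord $x$ and negative punctures at $y_1,\dots,y_m$. Each boundary arc stays on one part of $W$. Hence the word $y_1\cdots y_m$ is $ij$-composable, and it can be empty only if $i=j$.

Consider the form
\[
\beta:=\varphi(s)\lambda,\qquad \varphi(s):=\min\{\max\{s,s_-\},s_+\}.
\]
On $W\cap\{s\geq s_+\}$ it vanishes on the $0$-part and equals $d(s_+g)$ on the $1$-part. So its restriction to the $k$-part of $W$, for $k=0,1$, has a primitive equal to $0$ at the negative end and to the \emph{original} constant $A_{L_k}$ at the positive end. Stokes' theorem gives
\[
E:=\int u^*d\beta=s_+|x|-s_-\sum_{l=1}^m|y_l|-(j-i)G_L .
\]

We claim that $E\geq0$ if $J$ is close enough to $J_0$. Write $\omega=d(s\lambda)$. We have $d\beta(v,J_0v)\geq0$ for all $v$. Given $\eta>0$, we can therefore arrange that $d\beta(v,Jv)\geq-\eta\,\omega(v,Jv)$ on $\{s\leq S\}$, while $d\beta(v,Jv)\geq0$ on $\{s\geq S\}$.

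The $\omega$-area of the part of $u$ in $\{s\leq S\}$ is at most $S|x|$. This follows from Stokes' theorem for the form $\min\{s,S\}\lambda$, because $W$ has zero gap. Thus $E\geq-\eta S|x|$. There are finitely many chords, so the possible values of $E$ form a closed discrete subset of $\R$ that does not depend on $J$. For small $\eta$ we conclude that $E\geq0$.

Finally, sum these inequalities over the letters of a $01$-composable word. The numbers $j-i$ add up to $1$, and part A follows.
\end{proof}

\subsection{The topology of a cobordism with equal ends}

Suppose that $L$ is as in Theorem~\ref{thm-main}B. Put
\[
K^-:=L\cap\{s\leq s_0\},\qquad K^+:=L\cap\{s\geq s_1\}.
\]
Each part $K_i^\pm$ is connected, since a component not containing $\tLambda_i$ would be a component of $L$ that misses one end. The primitive of $s\lambda$ on $L_i$ is constant on the cylinder over the connected manifold $\tLambda_i$. Hence $K^\pm$ are two-part-exact cobordisms, and
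\begin{equation}\label{eq-additive}
G_L=G_{K^-}+G_{K^+}.
\end{equation}

\begin{lem}\label{lem-topology}
Let $L$ be a two-part-exact cobordism from $\Lambda$ to itself, and suppose that $\cA(\Lambda)$ has a finite representation.

\smallskip
\noindent A. In setting {\rm (G)}, the Maslov class of $L$ vanishes.

\smallskip
\noindent B. In setting {\rm (S)}, if $L$ is split as above along $\F$-homology spheres, then $H_*(K^-,\Lambda)=0$ and $H_*(K^+,\tLambda)=0$.
\end{lem}

\begin{proof}
Let $L^{(N)}$ be the concatenation of $N$ copies of $L$, rescaled in the variable $s$ by successive powers of $s_+/s_-$. It is a two-part-exact cobordism from $\Lambda$ to itself. Let $r$ be the number of chords of $\Lambda$. Each of the two contact cohomology groups in the triangle of Proposition~\ref{prop-map}B has dimension at most $r\dim R$ over $\F$. Therefore the homology relative to the negative end satisfies
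\begin{equation}\label{eq-bounded}
\dim H_*(L^{(N)},\Lambda)\leq 2r\qquad\text{for all } N.
\end{equation}

A. Suppose that the Maslov class of $L$ is a non-zero multiple of a primitive class $\mu\in H^1(L;\Z)$. The Maslov class vanishes on $\partial L$ and $H^1(\partial L;\Z)$ is torsion-free, so $\mu|_{\partial L}=0$. The reduction $\bar\mu\in H^1(L;\F)$ is thus non-zero and lifts to $H^1(L,\partial L;\F)$.

Extend such a lift by zero from each copy of $L$. This gives $N$ classes in $H^1(L^{(N)},\Lambda;\F)$. Each restricts to $\bar\mu$ on its own copy and to $0$ on the other copies, so they are linearly independent. For $N>2r$ this contradicts \eqref{eq-bounded}.

B. Let $X$ and $X'$ be cobordisms, with $X'$ attached on top of $X$ along a union of homology $n$-spheres. In the exact sequence of the triple $(X\cup X',X,\partial_-X)$, the connecting map factors as
\[
H_k(X',\partial_-X')\to H_{k-1}(\partial_-X')\to H_{k-1}(X,\partial_-X).
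\]
The middle group vanishes unless $k=1$ or $k=n+1$. For $k=1$ the last group vanishes, and for $k=n+1$ the first one does. So the connecting map is zero, and the dimension of the relative homology is additive. Consequently
\[
\dim H_*(L^{(N)},\Lambda)=N\big(\dim H_*(K^-,\Lambda)+\dim H_*(K^+,\tLambda)\big),
\]
and \eqref{eq-bounded} finishes the proof.
\end{proof}

\subsection{Recurrence of representations}\label{sec-recurrence}

We keep the assumptions of Theorem~\ref{thm-main}B. Since $\lvis(\Lambda)<+\infty$, the algebra $\cA(\Lambda)$ has a finite representation, and Lemma~\ref{lem-topology} applies. In particular, $\tLambda$ belongs to the same setting as $\Lambda$. Put
\[
\Phi_+:=\Phi_{K^+}:\cA(\Lambda)\to\cA(\tLambda),\qquad
\Phi_-:=\Phi_{K^-}:\cA(\tLambda)\to\cA(\Lambda),\qquad
\Phi:=\Phi_-\circ\Phi_+ .
\]
In setting (G), Maslov potentials on the negative end of $K^\pm$ extend uniquely over $K^\pm$, because its parts are connected and have zero Maslov class. So in both settings, composition with $\Phi_\pm$ takes allowed representations to allowed ones.

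The next proposition takes the place of the isotopy used in \cite{EP}.

\begin{prop}\label{prop-recurrence}
For every allowed representation $\rho:\cA(\Lambda)\to R$, there is $N\geq1$ such that $\rho$ and $\rho\Phi^N$ are homotopic.
\end{prop}

\begin{proof}
There are finitely many homomorphisms $\cA(\Lambda)\to R$, so the sequence $\rho\Phi^k$ is eventually periodic. Hence there are arbitrarily large $N$ with $\rho\Phi^{2N}=\rho\Phi^N$. For such an $N$ put $\rho':=\rho\Phi^N$, so that
\begin{equation}\label{eq-equal}
\rho\Phi^N=\rho'\Phi^N .
\end{equation}

In setting (G) we must check that $\rho$ and $\rho'$ are graded for the same potentials. Index the gradings of $\cA(\Lambda)$ by $k\in\Z$, the shift in the degrees of the $01$-chords, and let $\rho$ be graded for the index $k$. Extending potentials from the negative end of $L$ to its positive end changes the index by a fixed integer $\nu$. So $\rho'$ is graded for the index $k+N\nu$.

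If $\nu=0$, there is nothing to check. If $\nu\neq0$, take $N$ so large that no mixed chord has degree zero for the index $k+N\nu$. Then $\rho'$ vanishes on all mixed chords. The degrees of the pure chords do not depend on the index, so $\rho'$ is graded for the index $k$ as well.

Now start from \eqref{eq-equal} and apply Proposition~\ref{prop-map}C to $K^+$ and $K^-$ alternately, $2N$ times in all. Its hypotheses hold by Lemma~\ref{lem-topology} and the check just made. We conclude that $\rho$ and $\rho'$ are homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We begin with part B. Put $l:=\lvis(\Lambda)$. Choose a cycle $\alpha\in\cA_{01}(\Lambda)$ with $|\alpha|=l$ and an allowed representation $\rho$ with $\rho(\alpha)\neq0$. By Proposition~\ref{prop-recurrence}, $\rho\Phi^N(\alpha)=\rho(\alpha)\neq0$ for some $N\geq1$.

Thus the representation $\rho\Phi^{N-1}\Phi_-$ does not vanish on the cycle $\Phi_+(\alpha)$, and the representation $\rho\Phi^{N-1}$ does not vanish on the cycle $\Phi(\alpha)$. Both cycles are visible, so
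\[
|\Phi_+(\alpha)|\geq\lvis(\tLambda),\qquad |\Phi(\alpha)|\geq l .
\]
Proposition~\ref{prop-map}A gives
\[
G_{K^+}\leq s_+l-s_1|\Phi_+(\alpha)|,\qquad
G_{K^-}\leq s_0|\Phi_+(\alpha)|-s_-|\Phi(\alpha)| .
\]
Adding these and using \eqref{eq-additive}, we get
\begin{equation}\label{eq-weak}
G_L\leq(s_+-s_-)\,l-(s_1-s_0)\,\lvis(\tLambda).
\end{equation}
Inequality \eqref{eq-weak} also applies to $L^g$, where $g\not\equiv0$ has compact support in $(s_-,s_0)$ and $-d_L<g\leq0$. Since $G_{L^g}>G_L$, it is strict for $L$. This proves part B.

For part A, observe that any cobordism from $\Lambda$ to itself satisfies the hypothesis of part B with $\tLambda=\Lambda$ and $[s_0,s_1]$ close to $s_-$. So all such cobordisms have gap at most $(s_+-s_-)\,l$. Now apply Lemma~\ref{lem-shear}B.
\end{proof}

\subsection{The case of 1-jets}\label{sec-jets}

We return to $\Sigma=J^1Q$. With the trivialization given by the vertical polarization of $T^*Q$, each $\Lambda_F$ belongs to setting (G).

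The chords of $\Lambda_F$ are all $01$-chords. They correspond to the critical points of $F$, and their lengths are the critical values. So $\cA_{01}(\Lambda_F)$ is the linear span of the chords. Its barcode is the Morse barcode of $F$; this goes back to Floer \cite{Floer} and is explained in \cite[proof of Theorem 4.10]{EP}. In particular:

\begin{itemize}
\item the homology of $\cA_{01}(\Lambda_F)$ has dimension $b$;
\item $c_j(F)$ is the least $t$ for which the cycles of action $\leq t$ span a subspace of dimension at least $j$ in this homology.
\end{itemize}

We also need a supply of cobordisms.

\begin{lem}\label{lem-graph}
Let $\gamma\in\R$. Suppose that $s_-F_-+\gamma<s_+F_+\circ\psi$ on $Q$ for some diffeomorphism $\psi$ isotopic to the identity. Then there is a two-part-exact cobordism in $J^1Q\times[s_-,s_+]$ from $\Lambda_{F_-}$ to $\Lambda_{F_+}$ with gap $\gamma$.
\end{lem}

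\begin{proof}
Choose a smooth positive function $w(q,s)$ that equals $F_-$ near $s_-$, equals $F_+\circ\psi$ near $s_+$, and satisfies
\[
\int_{s_-}^{s_+}w\,ds=s_+F_+\circ\psi-\gamma-s_-F_- .
\]
This is possible because the right-hand side is positive. The function $h_0:=s_-F_-+\int_{s_-}^sw$ has no critical points on $Q\times[s_-,s_+]$.

Let $\psi_s$ be an isotopy equal to the identity near $s_-$ and to $\psi$ near $s_+$, and put $h(q,s):=h_0(\psi_s^{-1}(q),s)$. Then $h$ has no critical points either. It equals $sF_-$ near $s_-$ and $sF_+-\gamma$ near $s_+$. Set
\[
L_0:=j^10\times[s_-,s_+],\qquad L_1:=\{p=s^{-1}d_qh,\ z=\partial_sh\}.
\]
These are disjoint because $dh\neq0$. On $L_1$ we have $s\lambda=d(s\,\partial_sh-h)$, so $L_1$ is an exact cobordism with $A_{L_1}=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jets}]
A. Let $L$ be a two-part-exact cobordism from $\Lambda_{F_-}$ to $\Lambda_{F_+}$. Lemma~\ref{lem-graph}, applied on $[s_+,s_++1]$ with a very negative $\gamma$, gives a cobordism from $\Lambda_{F_+}$ back to $\Lambda_{F_-}$. Attaching it to $L$ produces a cobordism from $\Lambda_{F_-}$ to itself.

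The algebra $\cA(\Lambda_{F_-})$ has the representation $\rho_0$ to $\F$ that kills all chords, and $\rho_0$ is graded for every choice of potentials. By Lemma~\ref{lem-topology}A, the Maslov class of the concatenation vanishes. Hence so does that of $L$.

Apply Proposition~\ref{prop-map}B to $L$ with $\rho=\rho'=\rho_0$. The representation $\rho_0\Phi_L$ also kills all chords. So the two derivation complexes are the duals of $\cA_{01}(\Lambda_{F_\pm})$, and $\Phi_L^*$ is the dual of
\[
\Phi_L:\cA_{01}(\Lambda_{F_+})\to\cA_{01}(\Lambda_{F_-}).
\]
Since $H_{n+1}(L,\Lambda_{F_-})=0$, the map $\Phi_L^*$ is injective on cohomology of degree $0$. Changing the potential on $L_1$ shifts the degrees of all chords at both ends by the same arbitrary integer. Therefore $\Phi_L^*$ is injective in every degree. Both cohomologies have dimension $b$, so $\Phi_L$ induces an isomorphism on homology.

Choose $j$ cycles in $\cA_{01}(\Lambda_{F_+})$ of action at most $c_j(F_+)$ that are independent in homology. Their images are also independent in homology. By Proposition~\ref{prop-map}A, the images have action at most $(s_+c_j(F_+)-G_L)/s_-$. Hence
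\[
G_L\leq s_+c_j(F_+)-s_-c_j(F_-)\qquad\text{for all } j .
\]
This holds for every $L$ with the given ends, so Lemma~\ref{lem-shear}B gives part A.

\medskip
B. By part A, all gaps are less than $B$. Let $\gamma<B$. We verify the hypothesis of Lemma~\ref{lem-graph}.

If $F_-=F_+=F$, then $\gamma<(s_+-s_-)\min F$, and we can take $\psi$ to be the identity.

If $Q=S^n$, put $f_-:=s_-F_-+\gamma$ and $f_+:=s_+F_+$. The inequality $\gamma<B$ says that $\min f_-<\min f_+$ and $\max f_-<\max f_+$. Choose a small open round disk $D$ on which $f_-<\min f_+$, and an open round disk $D'$ on which $f_+>\max f_-$. A suitable composition $\psi$ of a conformal dilation and a rotation maps $S^n\setminus D$ into $D'$. It is isotopic to the identity, and $f_-<f_+\circ\psi$ holds both on $D$ and on its complement.
\end{proof}

\begin{exam}\label{exam-sharp}
Let $L=\Lambda_F\times[s_-,s_+]$ and let $g>-a$. The slice of $L^g$ at the level $s$ is $\Lambda_{F+g(s)}$. So $d_{L^g}=a+g$ and $G_{L^g}=-\int g$, which gives
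\[
G_{L^g}+\Area(L^g)=(s_+-s_-)a .
\]
Thus Theorem~\ref{thm-jets}A is an equality for all these cobordisms, which include those of \cite[Example 4.11]{EP}. If $g=\kappa$ near $[s_0,s_1]$, then (C) holds. As such a $g$ varies, the gap takes every value below the right-hand side of \eqref{eq-EP}.

The same computation applies to the trivial cobordism over $\Gamma\sqcup\phi^a(\Gamma)$ in Theorem~\ref{thm-pushoff}, with $-a<g\leq0$. It gives equality in that theorem, with gaps arbitrarily close to $(s_+-s_-)a$.
\end{exam}

\end{document}
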